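\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corol}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\interior}{int}

\title{A Convex Hahn--Mazurkiewicz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

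\begin{document}

\begin{abstract}
We determine which sets can be filled by a continuous curve that maps every
interval onto a convex set. In any Hausdorff topological vector space, they are
the compact, metrizable, convex and locally convex sets. In particular, every
convex body in $\R^n$ and the Hilbert cube can be filled in this way; this was
known only in the plane. For a convex body in $\R^n$ the curve can be taken
H\"older with any exponent below $1/(3n)$, and with none above $1/(n+1)$. For a
ball, one can instead require the image of every subinterval to have a
positively curved $C^\infty$ boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Hausdorff topological vector space. A continuous curve
$\gamma:I\to X$ is \emph{convexity preserving} if $\gamma(J)$ is convex for every
interval $J\subseteq I$; it is enough to check this for compact $J$. Mihalik and
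Wieczorek asked whether such a curve can fill a plane region (see \cite{PR} and
\cite[Problem~A37]{CFG}). Pach and Rogers \cite{PR} and Vince and Wilson
\cite{VW} found Peano curves whose \emph{footprints} $\gamma([0,t])$ are convex,
and Bochi and Milet \cite{BM} showed that the footprints can also be smooth.
After four decades the planar problem was solved by Paszkiewicz \cite{Pa}: every
compact convex subset of $\R^2$ is filled by a convexity preserving curve.

Following \cite{Pa}, call the image of a convexity preserving curve
$[0,1]\to X$ a \emph{convex Peano space}. That paper raises the following
problem, whose first open case is $X=\R^3$.

\begin{question}
Which sets are convex Peano spaces?
\end{question}

By the Hahn--Mazurkiewicz theorem (see \cite{Sa}), a nonempty Hausdorff space is
a continuous image of $[0,1]$ exactly when it is compact, metrizable, connected
and locally connected. Our main result says that the answer to the question is
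obtained by replacing ``connected'' with ``convex''. A set $K\subseteq X$ is
\emph{locally convex} if each of its points has a basis of convex, not
necessarily open, neighborhoods in $K$.

\begin{thmA}
A nonempty subset of a real Hausdorff topological vector space is a convex Peano
space if and only if it is compact, metrizable, convex and locally convex.

In particular, every nonempty compact convex subset of $\R^n$, or of a Banach
space, is the image of a convexity preserving curve.
\end{thmA}

Local convexity of $K$ is automatic when $X$ is locally convex, but not in
general: it fails for Roberts' compact convex set without extreme points
\cite{Ro}.

\medskip

Our construction also gives information on regularity. Call a convex body in
$\R^n$ an \emph{ovaloid} if its boundary is a $C^\infty$ hypersurface with
positive principal curvatures. In \cite{BM} the footprints of a planar curve are
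made ovaloids, and in \cite{Pa} it is asked how regular the sets $\gamma([s,t])$
can be. All of them can be ovaloids, in every dimension:

\begin{thmB}
Let $K\subset\R^n$, $n\ge2$, be an ovaloid. There is a continuous surjection
$\gamma:[0,1]\to K$ such that $\gamma([s,t])$ is an ovaloid whenever
$0\le s<t\le1$.
\end{thmB}

As for the parametrization, recall that the best H\"older exponent of a curve
filling an $n$-dimensional cube is $1/n$. Convexity lowers the critical exponent,
but only by a bounded factor:

\begin{thmC}
Let $K\subset\R^n$, $n\ge 2$, be a convex body. For every $\alpha<1/(3n)$ there
is an $\alpha$-H\"older convexity preserving surjection $[0,1]\to K$. For
$\alpha>1/(n+1)$ there is not even an $\alpha$-H\"older surjection $[0,1]\to K$
with convex footprints.
\end{thmC}

To our knowledge, Theorems B and C are new also for $n=2$. In that case
Paszkiewicz \cite{Pa} expects the critical exponent to be $1/4$. Theorem~C places
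it in $[1/6,1/3]$, and we do not determine it.

Two more questions from \cite{Pa}, posed there in the plane, are answered by the
following consequence of Theorem~A.

\begin{corol}
Let $n\ge1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item There is a convexity preserving surjection $[0,\infty)\to\R^n$.
\item A Borel probability measure on $\R^n$ is the image of Lebesgue measure
under a convexity preserving curve $[0,1]\to\R^n$ if and only if its support is
compact and convex.
\end{enumerate}
\end{corol}

\medskip

Here is the idea of the construction. Suppose that $L_t$ and $M_t$ are moving
convex sets, each of which sweeps out a convex set during every interval of time.
Suppose also that points enter or leave $L_t$ only while they belong to $M_t$.
Then, for every interval $J$,
\[
\bigcup_{t\in J}(L_t\cap M_t)=\Big(\bigcup_{t\in J}L_t\Big)\cap
\Big(\bigcup_{t\in J}M_t\Big),
\]
and so $L_t\cap M_t$ sweeps out convex sets too. If $L_t$ changes in only one
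thin slab at a time, we can take for $M_t$ a thin lens, and stop the clock of
$L_t$ while the lens travels to the next slab. The lens can itself be moved in
such a localized way. So the process can be repeated in other directions, and the
moving set shrinks to a moving point. To avoid corners we add convex functions
instead of intersecting convex sets.

Two ingredients come from earlier work. The localized motion in
\S\ref{ss:ramps} adapts the slicing and bipartition of lunes in \cite{BM}, which
was inspired by \cite{PR,VW}. The passage in \S\ref{ss:curve} from finite
sequences of sets with convex consecutive unions to a curve is a variant of
\cite[Chapter~2]{Pa}; see also \cite{VW}. We do not use the planar theorem of
\cite{Pa}.

\medskip

Section~\ref{s:construction} contains the construction, whose outcome is
Proposition~\ref{p:main}. In Section~\ref{s:proofs} we deduce the existence
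statements from it, and prove the converse statements and the corollary.

\section{Main construction}\label{s:construction}

\subsection{Bowls and the main proposition}\label{ss:setting}

Let $H$ be a real Hilbert space with norm $|\cdot|_0$, and let
$\xi_0,\xi_1,\dots$ be continuous linear functionals on $H$. Define equivalent
Hilbert norms by
\[
|v|_{k+1}^2=\tfrac1{64}\big(|v|_k^2+\xi_k(v)^2\big),
\]
and write $\diam_k$ for the corresponding diameters. Choose integers
$\lambda_k\ge1$ such that $|\xi_k(v)|\le\lambda_k|v|_k$ for all $v$. Then
\begin{equation}\label{e:norms}
|\xi_k(v)|\le 8|v|_{k+1}\le |v|_k+|\xi_k(v)|,
\qquad |v|_{k+1}\le\lambda_k|v|_k .
\end{equation}

Fix once and for all a $C^\infty$ function $\chi:\R\to[0,1]$ supported in
$[-1,1]$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, and integers
$C_r\ge2\sum_{i=0}^r8^i\sup|\chi^{(i)}|$. Choose integers
$m_k\ge4C_2\lambda_k^2$, and put
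\[
q_k=\lambda_k+7,\qquad T_k=m_kq_k,\qquad N_0=1,\qquad N_{k+1}=7T_kN_k .
\]
Let $\cP_k$ be the partition of $[0,1]$ into $N_k$ closed intervals of equal
length. Set $\kappa=\infty$ if $\lim_k\lambda_k^r/m_k=0$ for every $r$, and
$\kappa=2$ otherwise.

\begin{defn}
A \emph{bowl} is a continuous function $G:H\to[0,2]$ such that the open set
$\Omega(G)=\{G<2\}$ is convex (possibly empty), and $G$ is of class $C^\kappa$
on $\Omega(G)$, with $\partial_v^2G>0$ there for all $v\neq0$.
\end{defn}

We write $G\oplus W=\min(2,G+W)$. If $G$ is a bowl and $W\ge0$ is a $C^\kappa$
function on $H$ that is convex on $\Omega(G)$, then $G\oplus W$ is a bowl. It
depends only on $G$ and on the restriction of $W$ to $\Omega(G)$.

\begin{prop}\label{p:main}
Assume that $\sup_k|v|_k=\infty$ for every $v\ne0$. Let $g$ be a bowl with
$\diam_0\Omega(g)\le1$, and let $K\subseteq\{g\le1\}$ be nonempty, compact and
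convex. Then there is a convexity preserving surjection $\gamma:[0,1]\to K$ such
that:
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i:modulus} if $|s-t|\le1/N_k$, then $|\gamma(s)-\gamma(t)|_k\le3$;
\item\label{i:shape} for every compact interval $J$, the set $\gamma(J)$ is
either a point or equal to $K\cap\{G\le1\}$ for some bowl $G\ge g$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Ramps}\label{ss:ramps}

We first pass from the constant function $0$ to the constant function $1$ by
changes that are confined to thin slabs. For $l\ge0$ and $i\in\Z$, let
\[
S_{l,i}=\{x\in H\mid \dist(\xi_l(x),\,i+q_l\Z)<1\}.
\]

\begin{defn}
A family $(G_t)_{t\in P}$ of functions on $H$, indexed by a nondegenerate compact
interval $P$, is \emph{$k$-regular} if the following holds after one of the two
affine identifications of $P$ with $[0,1]$. For all $l\ge k$, all integers
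$0\le i<T_k\cdots T_l$ and all $x\notin S_{l,i}$, the function $t\mapsto G_t(x)$
is constant on the interval
\begin{equation}\label{e:cylinder}
\Big[\frac{i}{T_k\cdots T_l},\frac{i+1}{T_k\cdots T_l}\Big].
\end{equation}
\end{defn}

Constant families are $k$-regular. If $(G_t)$ is $k$-regular, so is any family of
the form $x\mapsto\Psi(x,G_t(x))$. Since $q_l$ divides $T_l$, the restriction of
a $k$-regular family to any of the $T_k$ equal subintervals of $P$ is
$(k+1)$-regular.

\begin{lemma}\label{l:ramp}
For each $k$ there is a $k$-regular family $(u^k_s)_{s\in[0,1]}$ of $C^\kappa$
functions on $H$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item $u^k_s(x)$ is continuous in $(s,x)$ and nondecreasing in $s$, with
$u^k_0=0$ and $u^k_1=1$;
\item $|\partial_vu^k_s|\le|v|_k$ and $|\partial^2_vu^k_s|\le2|v|_k^2$ for all
$v\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\Z$ and $0\le d\le T_l$ put
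\[
\phi_{l,i}=\frac1{m_l}\sum_{j\in i+q_l\Z}\chi(\xi_l-j),
\qquad \Phi_{l,d}=\sum_{0\le i<d}\phi_{l,i}.
\]
Then $0\le\phi_{l,i}\le1/4$, and $\phi_{l,i}$ vanishes outside $S_{l,i}$. Any
$q_l$ consecutive functions $\phi_{l,i}$ add up to $1/m_l$, so $\Phi_{l,T_l}=1$.
Expand $s\in[0,1]$ as $s=\sum_{l\ge k}d_l/(T_k\cdots T_l)$ with digits
$0\le d_l<T_l$, and define
\begin{equation}\label{e:series}
u^k_s=\sum_{l\ge k}\phi_{k,d_k}\cdots\phi_{l-1,d_{l-1}}\Phi_{l,d_l}
=\Phi_{k,d_k}+\phi_{k,d_k}\big(\Phi_{k+1,d_{k+1}}+\phi_{k+1,d_{k+1}}(\cdots)\big).
\end{equation}

Since $\Phi_{l,d}+\phi_{l,d}=\Phi_{l,d+1}\le1$, the partial sums lie in $[0,1]$.
The sum is $0$ if all digits vanish, and it telescopes to $1$ if all digits are
maximal. The same applies to each parenthesis. Thus the expression that begins
with $\Phi_{l,d_l}$ lies between $\Phi_{l,d_l}$ and $\Phi_{l,d_l+1}$, and takes
these values when the later digits are all zero or all maximal, respectively. It
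follows that $u_s^k$ does not depend on the choice of expansion, and is
nondecreasing in $s$.

The points of the interval \eqref{e:cylinder} have expansions with common digits
$d_k,\dots,d_l$, where $d_l\equiv i \pmod{q_l}$. On that interval the oscillation
of $s\mapsto u^k_s(x)$ is therefore $\phi_{k,d_k}(x)\cdots\phi_{l,d_l}(x)$. This
is at most $4^{-(l-k+1)}$, and is zero if $x\notin S_{l,i}$. So the family is
$k$-regular, and is continuous in $s$ uniformly in $x$.

To estimate derivatives, consider the norms
\[
\|F\|_{r,l}=\sum_{i=0}^r\frac1{i!}\sup_{x\in H,\ |v|_l\le1}|\partial_v^iF(x)| ,
\]
which are submultiplicative by the Leibniz rule. By \eqref{e:norms} we have
$\|F\|_{r,l}\le\lambda_l^r\|F\|_{r,l+1}$, and
$\|\sum_{j\in E}\chi(\xi_l-j)\|_{r,l+1}\le C_r$ for every $E\subseteq\Z$. Hence,
with $\epsilon_{r,l}=C_r\lambda_l^r/m_l$,
\[
\|\phi_{l,d}F\|_{r,l}\le\epsilon_{r,l}\|F\|_{r,l+1},
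\qquad
\big\|\Phi_{l,d}-\lfloor d/q_l\rfloor/m_l\big\|_{r,l}\le\epsilon_{r,l}.
\]
So the term of index $l$ in \eqref{e:series} has $\|\cdot\|_{r,k}$-norm at most
$\epsilon_{r,k}\cdots\epsilon_{r,l-1}(1+\epsilon_{r,l})$. As
$\epsilon_{2,l}\le1/4$, the series converges in $C^2$, and $u_s^k$ differs from a
constant by at most $\frac14+\frac54\cdot\frac13<1$ in the norm
$\|\cdot\|_{2,k}$. This gives (b) and completes the proof of (a). If
$\kappa=\infty$, then $\lim_l\epsilon_{r,l}=0$ for each $r$, and the series
converges in every $C^r$.
\end{proof}

\subsection{Walls and lenses}\label{ss:walls}

In this subsection and the next we fix $k$, and write $\xi,m,q,T$ for
$\xi_k,m_k,q_k,T_k$. For $\rho\in\R$ let
\[
U_\rho=\lfloor\rho\rfloor+u^{k+1}_{\rho-\lfloor\rho\rfloor}.
\]
Then $U_\rho(x)$ is continuous in $(\rho,x)$ and nondecreasing in $\rho$, and
$U_p\equiv p$ for $p\in\Z$.

Fix a convex $C^\infty$ function $\theta:\R\to[0,\infty)$ with $\theta=0$ on
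$(-\infty,1]$, $\theta'>0$ on $(1,\infty)$, and $\theta(e)=2$. The two
\emph{walls} with center $z\in H$ and position $\rho$ are the $C^\kappa$
functions
\[
W^\pm_{z,\rho}(x)=
\theta\Big(\exp\big(\pm(\xi(x)-U_\rho(x))+|x-z|_k^2-2\big)\Big).
\]
As $\rho$ increases, $W^+_{z,\rho}$ does not increase and $W^-_{z,\rho}$ does not
decrease. A sum $W^+_{y,\rho}+W^-_{z,\rho}$ is called a \emph{lens}. Let
$B(z)=\{x\mid|x-z|_k\le1\}$.

\begin{lemma}\label{l:wall}
Walls have the following properties:
\begin{enumerate}[label=\upshape(\alph*)]
\item $W^\pm_{z,\rho}$ is convex on $B(z)$.
\item For $x\in B(z)$, we have $W^\pm_{z,\rho}(x)=0$ if
$\pm(\xi(x)-U_\rho(x))\le1$, and $W^\pm_{z,\rho}(x)\ge2$ if
$\pm(\xi(x)-U_\rho(x))\ge3$.
\item If $\sigma\le\tau$, then on $B(y)\cap B(z)$ we have
\[
\min_{\sigma\le\rho\le\tau}\big(W^+_{y,\rho}+W^-_{z,\rho}\big)
=W^+_{y,\tau}+W^-_{z,\sigma}.
\]
\end{enumerate}
\end{lemma}

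\begin{proof}
Write the wall as $\theta(e^F)$. At a point of $B(z)$, Lemma~\ref{l:ramp}(b)
gives $|\xi(v)|\le|\partial_vF|+|v|_{k+1}+2|v|_k$. By \eqref{e:norms} it follows
that $7|v|_{k+1}\le3|v|_k+|\partial_vF|$, and so
$|v|_{k+1}^2\le\frac{10}{49}\big(|v|_k^2+(\partial_vF)^2\big)$. Therefore
\[
e^{-F}\partial_v^2e^F=(\partial_vF)^2+\partial_v^2F
\ge(\partial_vF)^2+2|v|_k^2-2|v|_{k+1}^2\ge0 .
\]
Since $\theta$ is convex and nondecreasing, (a) follows. In the two situations of
(b) we have $F(x)\le0$ and $F(x)\ge1$, respectively.

In (c), the inequality $\ge$ holds by monotonicity. For the other inequality we
use (b). If $\xi(x)\ge U_\tau(x)$, then $W^-_{z,\tau}(x)=0$, and we take
$\rho=\tau$. If $\xi(x)\le U_\sigma(x)$, then $W^+_{y,\sigma}(x)=0$, and we take
$\rho=\sigma$. Otherwise $\xi(x)=U_\rho(x)$ for some $\rho\in[\sigma,\tau]$, and
for this $\rho$ both walls vanish at $x$.
\end{proof}

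\subsection{The refinement process}\label{ss:refine}

Let $(t,x)\mapsto G_t(x)$ be a continuous function $[0,1]\times H\to[0,2]$. For a
compact interval $J\subseteq[0,1]$, possibly a point, put
\[
G_J=\min_{t\in J}G_t .
\]

\begin{defn}
We call $G$ a \emph{motion of level $k$} if:
\begin{enumerate}[label=\upshape(M\arabic*)]
\item\label{M1} $G_J$ is a bowl for every compact interval $J\subseteq[0,1]$;
\item\label{M2} for every $P\in\cP_k$, the family $(G_t)_{t\in P}$ is $k$-regular
and $\diam_k\Omega(G_P)\le1$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:refine}
Let $G$ be a motion of level $k$. There are a motion $G'$ of level $k+1$ and a
continuous nondecreasing map $\pi:[0,1]\to[0,1]$, with $\pi(P)=P$ for all
$P\in\cP_k$, such that $G'_J=G_{\pi(J)}$ for every compact interval $J$ that
contains an element of $\cP_k$.
\end{prop}

\begin{proof}
Let $P_j=[t_{j-1},t_j]$, $1\le j\le N_k$, be the elements of $\cP_k$. Put
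$\Omega_j=\Omega(G_{P_j})$ and $\Omega_0=\Omega_{N_k+1}=\varnothing$.

\medskip
\emph{Step 1: the lenses.}
For $0\le j\le N_k$ the set $\Omega_j\cup\Omega_{j+1}$ is convex by \ref{M1}. So
these two open sets meet unless one of them is empty. By \ref{M2} there is thus a
point $z_j$ with
\[
\Omega_j\cup\Omega_{j+1}\subseteq B(z_j).
\]
For $1\le j\le N_k$, let $z_j^+$ be the one of the points $z_{j-1},z_j$ with even
index, and $z_j^-$ the one with odd index. During $P_j$ we shall use the lenses
\[
h_{j,\rho}=W^+_{z_j^+,\rho}+W^-_{z_j^-,\rho}.
\]
Note that $\Omega_j\subseteq B(z_j^+)\cap B(z_j^-)$, so Lemma~\ref{l:wall}
applies to them on $\Omega_j$. The oscillation of $\xi$ on $\Omega_j$ is at most
$\lambda_k=q-7$. Hence there are integers $a_j$ and $b_j=a_j+q$ with
\begin{equation}\label{e:range}
\xi(\Omega_j)\subseteq[a_j+3,\,b_j-3].
\end{equation}

\medskip
\emph{Step 2: the stops.}
Fix $j$, and divide $P_j$ into equal closed intervals $Q_1,\dots,Q_T$, listed
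from left to right. By $k$-regularity there are integers
$p_1,\dots,p_T\in[a_j,b_j)$ such that $t\mapsto G_t(x)$ is constant on $Q_i$
unless $x\in S_{k,p_i}$. Modulo $q$, the differences $p_{i+1}-p_i$ are either all
equal to $1$ or all equal to $-1$. At most $m$ of them have absolute value $q-1$,
and the others have absolute value $1$, so
\begin{equation}\label{e:variation}
\sum_{i=1}^{T-1}|p_{i+1}-p_i|\le T+mq=2T .
\end{equation}
Moreover,
\begin{equation}\label{e:cover}
\text{if $t\mapsto G_t(x)$ is not constant on $Q_i$, then $h_{j,p_i}(x)=0$.}
\end{equation}
Indeed, such a point $x$ lies in $\Omega_j$, and $|\xi(x)-p|<1$ for some integer
$p\equiv p_i\pmod q$. By \eqref{e:range} we have $p\in[a_j,b_j)$, so $p=p_i$, and
Lemma~\ref{l:wall}(b) applies.

\medskip
\emph{Step 3: the itinerary.}
The interval $P_j$ consists of $7T$ elements of $\cP_{k+1}$. We define a
continuous path
\[
(\pi,\rho_j):P_j\to P_j\times[a_j,b_j],\qquad \pi(t_{j-1})=t_{j-1},
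\]
which on each of these elements is affine and of one of three types:
\begin{itemize}
\item a \emph{shift}: $\pi$ is constant, and $\rho_j$ goes from an integer to an
adjacent integer;
\item a \emph{crossing}: $\pi$ runs through some $Q_i$ from left to right, and
$\rho_j\equiv p_i$;
\item a \emph{pause}: $\pi$ and $\rho_j$ are constant.
\end{itemize}
By means of shifts, $\rho_j$ moves monotonically from each term to the next in
the list
\begin{align*}
&a_j,\ b_j,\ p_1,\ \dots,\ p_T,\ a_j,\ b_j &&\text{if $j$ is odd,}\\
&b_j,\ a_j,\ p_1,\ \dots,\ p_T,\ b_j,\ a_j &&\text{if $j$ is even.}
\end{align*}
At the term $p_i$ we insert the crossing of $Q_i$. By \eqref{e:variation} this
takes at most $4q+3T\le7T$ elements of $\cP_{k+1}$. The remaining ones are
pauses, inserted at the second term of the list. The time interval spent between
the first two terms, and the one spent between the last two terms, are called the
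\emph{passes} of $P_j$. They are an initial and a final segment of $P_j$, and
$\pi$ is constant on each of them.

Since $\pi(t_j)=t_j$, these definitions give a continuous nondecreasing map $\pi$
of $[0,1]$ with $\pi(P_j)=P_j$. Put
\[
G'_t=G_{\pi(t)}\oplus h_{j,\rho_j(t)}\qquad(t\in P_j).
\]
By \eqref{e:range} and Lemma~\ref{l:wall}(b), both $h_{j,a_j}$ and $h_{j,b_j}$
are at least $2$ on $\Omega_j$. So $G'_t\equiv2$ at both endpoints of $P_j$, and
$G'$ is well defined and continuous on $[0,1]\times H$.

\medskip
\emph{Step 4: proof of \ref{M2}.}
Let $P'\in\cP_{k+1}$ be contained in $P_j$, and choose an integer $p$ with
$\rho_j(P')\subseteq[p,p+1]$. If $P'$ is a shift, then $G'_t(x)$ is a function of
$x$ and of $u^{k+1}_{\rho_j(t)-p}(x)$. If it is a crossing, then $G'_t(x)$ is a
function of $x$ and of $G_{\pi(t)}(x)$, where $\pi$ maps $P'$ affinely onto some
$Q_i$. If it is a pause, the family is constant. In all cases
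$(G'_t)_{t\in P'}$ is $(k+1)$-regular. By Lemma~\ref{l:wall}(b),
\[
\Omega(G'_{P'})\subseteq\Omega_j\cap\{p-3<\xi<p+4\},
\]
and so $\diam_{k+1}\Omega(G'_{P'})\le\frac18\sqrt{1+7^2}<1$.

\medskip
\emph{Step 5: proof of \ref{M1}.}
Let $J$ be a compact interval. For $x\in H$ write $f_x(t)=G_{\pi(t)}(x)$. Clearly
$G'_J\ge G_{\pi(J)}$. We claim that
\begin{equation}\label{e:key}
\text{if $f_x$ is not constant on $J$, then $G'_J(x)=G_{\pi(J)}(x)$.}
\end{equation}
As $J$ is connected, $f_x|_J$ attains its minimum at a point $t$ that is a limit
of points where $f_x$ is larger. Hence $f_x$ is nonconstant on some element of
$\cP_{k+1}$ containing $t$. That element must be a crossing, and by
\eqref{e:cover} the lens used on it vanishes at $x$. So
$G'_t(x)=f_x(t)=G_{\pi(J)}(x)$, which proves \eqref{e:key}. We now distinguish
three cases.

\smallskip
\emph{Case 1: $J$ contains a pass of some $P_j$.} We show that
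$G'_J(x)=G_{\pi(J)}(x)$ for all $x$. By \eqref{e:key} we may assume that $f_x$ is
constant on $J$. We may also assume that its value is less than $2$, so that
$x\in\Omega_j$. At some moment $t$ of the pass, $\rho_j(t)$ is an integer within
distance $1$ of $\xi(x)$. Then the lens vanishes at $x$, and $G'_t(x)=f_x(t)$, as
required. This case includes the last assertion of the proposition.

\smallskip
\emph{Case 2: $J$ is contained in some $P_j$.} Let $\rho_j(J)=[\sigma,\tau]$. We
show that
\begin{equation}\label{e:inside}
G'_J=G_{\pi(J)}\oplus\big(W^+_{z_j^+,\tau}+W^-_{z_j^-,\sigma}\big),
\end{equation}
which is a bowl by Lemma~\ref{l:wall}(a). Outside $\Omega_j$ both sides equal
$2$. At $x\in\Omega_j$, the inequality $\ge$ holds by monotonicity of the walls.
The inequality $\le$ follows from \eqref{e:key} if $f_x$ is not constant on $J$,
and from Lemma~\ref{l:wall}(c) if it is.

\smallskip
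\emph{Case 3: neither of the above.} Then some $t_j$ lies in the interior of $J$,
and $J$ is contained in the union of the two passes adjacent to $t_j$. In
particular $\pi\equiv t_j$ on $J$.

Suppose that $j$ is odd. Then $z_j^-=z_{j+1}^-=z_j$, and
\[
\rho_j(J\cap P_j)=[\sigma,b_j],\qquad
\rho_{j+1}(J\cap P_{j+1})=[\sigma',b_{j+1}]
\]
for some $\sigma,\sigma'$. Apply \eqref{e:inside} to $J\cap P_j$ and to
$J\cap P_{j+1}$. The two walls $W^+$ that appear have positions $b_j$ and
$b_{j+1}$. By \eqref{e:range} they vanish on
$\Omega(G_{t_j})\subseteq\Omega_j\cap\Omega_{j+1}$. Therefore
\[
G'_J=\min\big(G_{t_j}\oplus W^-_{z_j,\sigma},\ G_{t_j}\oplus W^-_{z_j,\sigma'}\big)
=G_{t_j}\oplus W^-_{z_j,\min(\sigma,\sigma')},
\]
which is a bowl.

If $j$ is even, then $z_j^+=z_{j+1}^+=z_j$, and the two ranges are $[a_j,\tau]$
and $[a_{j+1},\tau']$ for some $\tau,\tau'$. Now the walls $W^-$ vanish on
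$\Omega(G_{t_j})$, and $G'_J=G_{t_j}\oplus W^+_{z_j,\max(\tau,\tau')}$ is again a
bowl.
\end{proof}

\subsection{The limit curve}\label{ss:curve}

\begin{proof}[Proof of Proposition~\ref{p:main}]
The constant family $G^0_t=g$ is a motion of level $0$. Repeated use of
Proposition~\ref{p:refine} gives motions $G^k$ of level $k$ and maps $\pi_k$,
with $\pi_k(P)=P$ for $P\in\cP_k$, such that
\begin{equation}\label{e:consistent}
G^{k+1}_J=G^k_{\pi_k(J)}\quad\text{whenever $J$ contains an element of $\cP_k$.}
\end{equation}
In particular, $G^k_{[0,1]}=g$ for all $k$. For a compact interval $J$, the set
\[
K^k(J)=K\cap\{G^k_J\le1\}=\bigcup_{t\in J}K\cap\{G^k_t\le1\}
\]
is compact and convex, possibly empty. We have $K^k([0,1])=K$, and
$K^{k+1}(P)=K^k(P)$ for $P\in\cP_k$. Hence
\[
\Gamma=\bigcap_{k\ge0}\ \bigcup_{P\in\cP_k}P\times K^k(P)
\]
is a decreasing intersection of compact sets. Let $\Gamma(J)$ be the set of $x$
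such that $(t,x)\in\Gamma$ for some $t\in J$. Let $J_k$ be the union of the
elements of $\cP_k$ that meet $J$. By compactness,
\begin{equation}\label{e:Gamma}
\Gamma(J)=\bigcap_kK^k(J_k),
\end{equation}
and this intersection is decreasing. Thus $\Gamma(J)$ is convex, and
$\Gamma([0,1])=K$.

If $J$ has length at most $1/N_k$, the convex set $K^k(J_k)$ is covered by three
sets with $\diam_k\le1$. So is any segment in it, and hence
\begin{equation}\label{e:three}
\diam_k\Gamma(J)\le3 .
\end{equation}
By our assumption on the norms, $\Gamma(\{t\})$ has at most one point. So
$\Gamma$ is the graph of a surjection $\gamma:Z\to K$, where $Z\subseteq[0,1]$ is
compact and nonempty.

If $J$ is the closure of a component of $[0,1]\setminus Z$, then $\Gamma(J)$ is a
nonempty convex set with at most two points, hence a single point. Extend
$\gamma$ to $J$ by this constant value. Now, for every compact interval $J$, the
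set $\gamma(J)$ equals $\Gamma(J)$ if $J$ meets $Z$, and is a point otherwise. So
it is convex, and \eqref{e:three} gives \ref{i:modulus}. If $s_i\to t$ and
$\gamma(s_i)\to x$, then $|x-\gamma(t)|_k\le3$ for all $k$, so $x=\gamma(t)$. As
$K$ is compact, $\gamma$ is continuous.

To prove \ref{i:shape}, we may assume that $J$ is nondegenerate and meets $Z$.
Choose $k$ such that $J$ contains some $P\in\cP_k$, and for $l>k$ put
$I_l=\pi_k\circ\dots\circ\pi_{l-1}(J_l)$. Each of these maps sends $P$ onto
itself, so \eqref{e:consistent} can be applied repeatedly and yields
$K^l(J_l)=K^k(I_l)$. The intervals $I_l$ decrease, because
$\pi_l(J_{l+1})\subseteq\pi_l(J_l)=J_l$. Let $I$ be their intersection. By
\eqref{e:Gamma} and the continuity of $G^k$,
\[
\gamma(J)=\bigcap_{l>k}K^k(I_l)=K\cap\{G^k_I\le1\}.
\]
Finally, $G^k_I\ge G^k_{[0,1]}=g$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

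\subsection{Convex Peano spaces}

We use the following theorem of Lawson \cite{La}: \emph{a compact convex subset
of a Hausdorff topological vector space in which every point has a basis of
convex, not necessarily open, neighborhoods is affinely homeomorphic to a subset
of a Hausdorff locally convex space.} It is needed only when the ambient space is
not locally convex.

\begin{proof}[Proof of Theorem A, sufficiency]
Let $K$ be nonempty, compact, metrizable, convex and locally convex. By Lawson's
theorem, continuous affine functions separate the points of $K$. The complement
of the diagonal in $K\times K$ is Lindel\"of, so a sequence $(f_i)$ of such
functions already separates points. After normalizing so that $|f_i|\le2^{-i}$,
the map $x\mapsto(f_i(x))_i$ is an affine embedding of $K$ into $H=\ell^2$. We
may therefore assume that $K\subseteq\{x\in H\mid|x|_0\le1/3\}$.

Let $(\xi_k)$ be dense in the dual of $H$. By \eqref{e:norms} we have
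$\sup_k|v|_k=\infty$ for $v\ne0$. Apply Proposition~\ref{p:main} with
$g(x)=\min(2,9|x|_0^2)$.
\end{proof}

For the converse, associate with each compact convex set $A\subseteq X$ the set
\[
D(A)=\bigcap_V\overline{\conv}(A\cap V),
\]
where $V$ ranges over the neighborhoods of $0$ in $X$. Then $D(A)\subseteq A$,
and $D(A)$ is empty if $0\notin A$.

\begin{lemma}\label{l:D}
If $A$, $B$ and $A\cup B$ are compact and convex, then
$D(A\cup B)\subseteq D(A)\cup D(B)$.
\end{lemma}

\begin{proof}
Given $V$, choose a balanced neighborhood $V'$ of $0$ with $V'+V'\subseteq V$.
Segments with endpoints in $V'$ are contained in $V$. Let
$y\in\conv((A\cup B)\cap V')$. Write $y$ as a convex combination of points of
\[
\big((A\cup B)\cap V'\big)\cup(A\cap B\cap V),
\]
using as few points outside $A\cap B$ as possible.

Suppose that both a point $a\in A\setminus B$ and a point $b\in B\setminus A$ are
used. The segment $[a,b]$ lies in $(A\cup B)\cap V$ and is connected, so it
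contains a point $c\in A\cap B$. The weighted mean of $a$ and $b$ lies on $[a,c]$
or on $[c,b]$. So one of $a,b$ can be replaced by $c$, contrary to minimality.

Hence $y\in\conv(A\cap V)\cup\conv(B\cap V)$. Taking closures, we get
$D(A\cup B)\subseteq\overline{\conv}(A\cap V)\cup\overline{\conv}(B\cap V)$ for
every $V$. Both sets on the right shrink as $V$ shrinks, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem A, necessity]
Let $\gamma:[0,1]\to X$ be convexity preserving. Its image $K$ is compact and
convex, and it is metrizable because it is a Hausdorff continuous image of a
compact metric space. After a translation, it suffices to prove local convexity
at the point $0\in K$.

Given a neighborhood $V$ of $0$, divide $[0,1]$ into consecutive compact
intervals $P_1,\dots,P_N$ with $\gamma(P_i)-\gamma(P_i)\subseteq V$. Then
$D(\gamma(P_i))\subseteq V$ for each $i$, since this set is empty unless
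$0\in\gamma(P_i)$. The sets $\gamma(P_1\cup\dots\cup P_i)$ are convex, so
Lemma~\ref{l:D} and induction give $D(K)\subseteq V$. Thus $D(K)=\{0\}$. By
compactness, every open set containing $0$ contains one of the sets
$\overline{\conv}(K\cap V)$, and these are convex neighborhoods of $0$ in $K$.
\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem B]
Assume that $0\in\interior K$, and let $\psi$ be the square of the gauge function
of $K$. As $K$ is an ovaloid, $\psi$ is $C^\infty$ with positive definite Hessian
away from $0$. With $\theta$ as in \S\ref{ss:walls}, the function
$\frac12\theta(e\psi)$ is convex and $C^\infty$ on $\R^n$, and its Hessian is
positive definite where $\psi>1/e$. Let $\zeta\ge0$ be a $C^\infty$ function
equal to $1$ on $\{\psi\le1/2\}$ and supported in $\{\psi\le3/4\}$. For small
$\epsilon>0$, the function
\[
g_0(x)=\tfrac12\theta(e\psi(x))+\epsilon\zeta(x)|x|^2
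\]
has positive definite Hessian everywhere, $\{g_0\le1\}=K$, and $\{g_0<2\}$ is
bounded.

Let $g=\min(2,g_0)$, and let $|\cdot|_0$ be a multiple of the Euclidean norm for
which $\diam_0\Omega(g)\le1$. Take $(\xi_k)$ dense in the dual of $\R^n$ and
$m_k=4C_2(2\lambda_k)^{k+2}$, so that $\kappa=\infty$. Let $\gamma$ be given by
Proposition~\ref{p:main}.

If $J$ is a compact interval and $\gamma(J)$ is not a point, then
$\gamma(J)=\{G\le1\}$ for some bowl $G$, because $G\ge g$ implies
$\{G\le1\}\subseteq K$. Strict convexity gives $\min G<1$. So $1$ is a regular
value of $G$, and $\gamma(J)$ is an ovaloid. It remains to collapse the intervals
on which $\gamma$ is constant. Write $\gamma=\tilde\gamma\circ\sigma$, where
$\sigma$ is a continuous nondecreasing surjection of $[0,1]$ and $\tilde\gamma$
is continuous and constant on no nondegenerate interval. Since
$\tilde\gamma(J)=\gamma(\sigma^{-1}(J))$, the curve $\tilde\gamma$ is as
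required.
\end{proof}

\subsection{H\"older exponents}

For a nonempty compact convex set $A\subset\R^n$, let
$w(A)=\int_{S^{n-1}}\max_{x\in A}\langle v,x\rangle\,dv$, a multiple of its mean
width.

\begin{lemma}\label{l:cap}
Let $A\subseteq B$ be nonempty compact convex subsets of $\R^n$, $n\ge2$, with
$\diam(B\setminus A)\le\delta$. Then
\[
\vol(B\setminus A)^n\le C\delta^{n^2-1}\big(w(B)-w(A)\big),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Assume that $A\ne B$. Let $z\in B$ be at maximal distance $d>0$ from $A$. There
is a unit vector $u$ with $\langle u,z-y\rangle\ge d$ for all $y\in A$.

Given $y\in A$, let $y'$ be the first point of $A$ on the segment from $z$ to
$y$. Then $[z,y')\subseteq B\setminus A$, so $d\le|z-y'|\le\delta$. If $v$ is a
unit vector with $|v-u|\le d/(2\delta)$, then $\langle v,z-y'\rangle\ge d/2$, and
therefore $\langle v,z-y\rangle\ge d/2$. Integrating over such $v$ gives
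\[
w(B)-w(A)\ge c\,d\,(d/\delta)^{n-1},
\]
with $c>0$ depending only on $n$.

Let $A'=A\cap\{|x-z|\le2\delta\}$. The points of $B\setminus A$ lie outside $A'$
and within distance $d$ of it. By Steiner's formula,
$\vol(B\setminus A)\le C'd\,\delta^{n-1}$, with $C'$ depending only on $n$.
Eliminating $d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $|\cdot|_0$ be a multiple of the Euclidean norm with
$K\subseteq\{|x|_0\le1/3\}$, and let $g(x)=\min(2,9|x|_0^2)$. Let
$e_0,\dots,e_{n-1}$ be the standard basis, and fix an integer $\lambda>8^n$.
Define recursively
\[
\xi_k(v)=\lambda|e_i|_k\,v_i,\qquad\text{where }i\equiv k\pmod n .
\]
The basis is orthogonal for all the norms $|\cdot|_k$, so we may take
$\lambda_k=\lambda$ and $m_k=4C_2\lambda^2$. Then $N_k=M^k$, where
$M=28C_2\lambda^2(\lambda+7)$.

At each step the length of one basis vector is multiplied by at least
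$\lambda/8$, and the lengths of the others by $1/8$. Hence
$|v|_{pn}\ge(\lambda/8^n)^p|v|_0$ for all integers $p\ge0$. The curve given by
Proposition~\ref{p:main} thus satisfies
\[
|s-t|\le M^{-pn}\quad\Longrightarrow\quad
|\gamma(s)-\gamma(t)|_0\le3(8^n/\lambda)^p .
\]
So it is H\"older with exponent $\log(\lambda/8^n)/(n\log M)$, which tends to
$1/(3n)$ as $\lambda\to\infty$.

Conversely, let $\gamma:[0,1]\to K$ be an $\alpha$-H\"older surjection with
convex footprints, and put $A_i=\gamma([0,i/N])$. The sets
$A_i\setminus A_{i-1}$ have diameter at most $\delta=LN^{-\alpha}$, where $L$ is
the H\"older constant. By Lemma~\ref{l:cap} and H\"older's inequality,
\[
\vol K=\sum_{i=1}^N\vol(A_i\setminus A_{i-1})
\le\big(C\,w(K)\big)^{1/n}\big(N\delta^{n+1}\big)^{(n-1)/n}.
\]
Letting $N\to\infty$, we see that $\alpha(n+1)\le1$.
\end{proof}

\subsection{Unbounded curves and measures}

\begin{lemma}\label{l:flat}
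Let $\gamma:[0,1]\to\R^n$ be convexity preserving, and let $J$ be a compact
subinterval. Suppose that an affine function $\ell$ is nonpositive on $\gamma(J)$
and vanishes at two distinct points of $\gamma(J)$. Then $\ell\le0$ on
$\gamma([0,1])$.
\end{lemma}

\begin{proof}
Let $J'\supseteq J$ be the largest interval on which $\ell\circ\gamma\le0$. If
$J'\ne[0,1]$, there are points $s_i$ converging to an endpoint $t$ of $J'$ with
$\ell(\gamma(s_i))>0$. Let $x\in\gamma(J)$ be a zero of $\ell$. The midpoint of
$x$ and $\gamma(s_i)$ lies in the image of the interval $\conv(J'\cup\{s_i\})$,
and $\ell$ is positive there. So it is attained at a time between $t$ and $s_i$.
In the limit we get $x=\gamma(t)$, which cannot hold for two distinct points $x$.
\end{proof}

\begin{proof}[Proof of the corollary]
(i) By Theorem~A there is a convexity preserving curve $\gamma$ filling a closed
ball $K\subset\R^{n+1}$. We shall project an initial part of it from a suitable
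point.

Let $O=\interior K\setminus\{\gamma(0)\}$. For $z\in O$, let $\tau(z)>0$ be the
first time at which $\gamma$ visits $z$, and let $A_z=\gamma([0,\tau(z)))$. This
convex set does not contain $z$. Hence the set $\cN(z)$ of unit vectors $u$ with
$\langle u,x-z\rangle\le0$ for all $x\in A_z$ is nonempty. Since $\tau$ is lower
semicontinuous, $\cN$ has closed graph in $O\times S^n$.

For $y\in\R^{n+1}\setminus\{0\}$ and $\epsilon>0$, let $E_{y,\epsilon}$ be the
set of $z\in O$ for which there are $u,v\in\cN(z)$ with
$\langle u,y\rangle\ge\epsilon$ and $\langle v,y\rangle\le-\epsilon$. It is
closed in $O$. If $z\in E_{y,\epsilon}$, then $A_z$ misses the line $z+\R y$, so
$z$ is the first point of that line visited by $\gamma$. Thus $E_{y,\epsilon}$
meets each such line at most once, and has empty interior. By Baire's theorem,
some $z\in O$ lies in no $E_{y,\epsilon}$ with rational $y$ and $\epsilon$. Then
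$\cN(z)$ consists of a single vector $u$, since for two distinct vectors $u,v$ we
could take $y$ close to $u-v$.

The convex cone generated by $A_z-z$ is therefore dense in the half-space
$\{\langle u,\cdot\rangle\le0\}$, and so it contains the open half-space. Also,
$\langle u,x-z\rangle<0$ for all $x\in A_z$, by Lemma~\ref{l:flat} with
$J=[0,\tau(z)]$, because $z\in\interior K$. Hence
\[
t\in[0,\tau(z))\ \longmapsto\ \frac{\gamma(t)-z}{\langle u,z-\gamma(t)\rangle}
\]
is a continuous surjection onto the hyperplane
$\{\langle u,\cdot\rangle=-1\}\cong\R^n$. Central projection from an open
half-space preserves convexity, so this curve is convexity preserving. It remains
to reparametrize it by $[0,\infty)$.

\smallskip
(ii) The image of Lebesgue measure under a curve $\gamma$ has support
$\gamma([0,1])$, so the condition is necessary. Conversely, let $\mu$ have
compact convex support $K$, which we may assume is not a point. Let
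$\gamma:[0,1]\to K$ be a convexity preserving surjection. List as
$J_1,J_2,\dots$ the compact intervals with rational endpoints on which $\gamma$
is not constant. By Lemma~\ref{l:flat} applied to $\pm\ell$, an affine function
$\ell$ that vanishes on $\gamma(J_i)$ vanishes on $K$. So the convex set
$\gamma(J_i)$ has nonempty interior in the affine hull of $K$, and
$\mu(\gamma(J_i))>0$.

Define Borel maps $\sigma_i:K\to[0,1]$ by
$\sigma_i(x)=\min(J_i\cap\gamma^{-1}(x))$ if $x\in\gamma(J_i)$, and
$\sigma_i(x)=\min\gamma^{-1}(x)$ otherwise. The probability measure
$\nu=\sum_i2^{-i}(\sigma_i)_*\mu$ satisfies $\gamma_*\nu=\mu$, and $\nu(J_i)>0$
for all $i$. So $\gamma$ is constant on every open interval of $\nu$-measure
zero.

The nondecreasing map $f(s)=\min\{t\in[0,1]\mid\nu([0,t])\ge s\}$ sends Lebesgue
measure to $\nu$. The open intervals over which it jumps have $\nu$-measure zero,
so $\gamma$ is constant on their closures. Therefore $\gamma\circ f$ is
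continuous, and it maps each interval $[s,s']$ onto the convex set
$\gamma([f(s),f(s')])$. It sends Lebesgue measure to $\mu$.
\end{proof}

\end{document}
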